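# THE CANONICAL YANG-BAXTER OPERATORS OF HOPF ALGEBRAS AND BRAIDED GROUPS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** We determine all invertible Yang-Baxter operators on $H\otimes H$ that can be written uniformly in the structure maps of a Hopf algebra $H$ in a symmetric monoidal category. No bound on the length of the formula is assumed. Apart from the identity and twisted flips there are, up to symmetry, exactly two families. One contains the adjoint operator of Woronowicz and Majid. The other contains $x\otimes y\mapsto x_1S^{-1}(y)x_3\otimes x_2$, which extends the core quandle to all Hopf algebras with invertible antipode. We then show that, in these two families, Majid's operator is up to symmetry the only one that extends to all braided-Hopf algebras.

## 1 Introduction

In this paper we find all the solutions of the braid relation
$$R_1R_2R_1=R_2R_1R_2,\qquad R_1=R\otimes\mathrm{id},\quad R_2=\mathrm{id}\otimes R\tag{1}$$
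that a Hopf algebra carries by virtue of its axioms alone. Woronowicz [1] found two such solutions. Majid [2, Theorem 3.1] proved that $(\mathrm{Ad}\otimes\mathrm{id})(\mathrm{id}\otimes\Psi)(\Delta\otimes\mathrm{id})$ is a solution for every Hopf algebra in a braided category with braiding $\Psi$, and gave three reflected versions. Garoufalidis and Kashaev [3] twisted it by an automorphism and obtained knot polynomials; see also [4]. These are existence theorems, and they leave open whether other operators of the same generality exist.

For groups the corresponding question has been answered. Wada [5] listed seven types of solution given by pairs of words, and Ito [6] proved the list complete. Their results do not settle the Hopf algebra problem. A formula of any length can collapse to the flip on group algebras, and a solution for groups need not lift.

In Section 2 we solve the problem for Hopf algebras in symmetric monoidal categories (Theorem 2.2). The answer includes a second family, the *core* operators. Solutions of this self-distributive kind are known under cocommutativity hypotheses, see for example [7]. For pivotal Hopf algebras the core is presumably related to the mapping class group actions of [8]. We have not seen it stated in general, but our main claim is that the list is complete.

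In Section 3 we prove a converse to Majid's theorem (Theorem 3.1). Any formula that works in all braided categories reduces, in symmetric ones, to the identity, a twisted flip, or his operator up to symmetry. Section 4 contains examples, and decides which of Wada's solutions extend to Hopf algebras.

### Preliminaries

All antipodes are invertible, and we write $\Delta x=x_1\otimes x_2$. A *formula* is a composite of tensor products of $\mathrm{id},m,\eta,\Delta,\epsilon,S^{\pm1},\Psi^{\pm1}$. As in [2], the categories need not be additive, so formulas contain no sums. A *canonical braiding* is a formula $H\otimes H\to H\otimes H$ that is invertible and obeys (1) for every Hopf algebra in every symmetric monoidal category. We identify formulas that always agree.

We encode Sweedler expressions as follows. An *array* is a finite set of *letters*. Each letter $s$ has a *row* (an input), a *column* (an output) and an *exponent* $\ell(s)\in\mathbb Z$. Each row and each column is totally ordered. To evaluate an array, comultiply each input along its row, apply $S^{\ell(s)}$ at each letter, and multiply along the columns. Empty rows and columns stand for $\epsilon$ and $\eta$. A letter is even or odd according to its exponent.

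The composite $gf$ has a letter $(s,t)$, of exponent $\ell(s)+\ell(t)$, whenever $s$ lies in column $i$ of $f$ and $t$ lies in row $i$ of $g$. For fixed $i$ these letters form *grid $i$*.

- A column of $gf$ is obtained from a column of $g$ by replacing each $t$ with a *copy* of the relevant column of $f$, reversed if $t$ is odd.
- A row of $gf$ is obtained from a row of $f$ by replacing each $s$ with a copy of the relevant row of $g$, reversed if $s$ is odd.

For letters $s\ne s'$ in the same row and column, put $\varepsilon=1$ if they occur in the same order in both, and $\varepsilon=-1$ otherwise. They *cancel* if they are adjacent in both the row and the column and
$$\ell(s')-\ell(s)=(-1)^{\ell(s)}\varepsilon .\tag{2}$$
This expresses the antipode axioms, composed with powers of $S$. Condition (2) holds for $(s,t),(s',t)$ in $gf$ exactly when it holds for $s,s'$ in $f$. An array is *reduced* if no letters cancel. We write $\sim$ for the equivalence generated by cancellation.

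Such encodings go back to Kuperberg [9] and, for bialgebras, Pirashvili [10]; compare also [11]. We claim no novelty for the next lemma.

**Lemma 1.1** *Each class of arrays contains exactly one reduced array, and every other member has more letters. The classes form the free symmetric monoidal category on a Hopf algebra.*

**Proof** Disjoint cancellations commute. Suppose $s$ cancels with both $s'$ and $s''$. These lie on opposite sides of $s$ in the row and in the column, so (2) gives $\ell(s')=\ell(s'')$, and the two cancellations give the same array. Cancellation terminates, so reduced forms are unique.

Composition is associative, since the letters of a multiple composite are paths, ordered lexicographically with the stated reversals. A cancellation in $f$ induces nested cancellations of all its copies in $gf$, and likewise for $g$. So the classes form a symmetric monoidal category, whose generating object is a Hopf algebra. Evaluation on any Hopf algebra respects composition, because $\Delta$ is an algebra map and $S$ reverses products and coproducts. It also respects cancellation. This gives the universal property. ∎

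A *reduction* is a sequence of cancellations, and its *pairs* are the pairs of letters that it cancels. We use three elementary facts.

- **Nesting.** The letters between the two members of a pair, in their row or in their column, are paired earlier and among themselves.
- **Deletion.** If $I$ is a union of pairs of a reduction of $X$, then $X\setminus I\sim X$. Indeed, the remaining pairs reduce $X\setminus I$ to the same result.
- **Signed counts.** The sums of $(-1)^{\ell(s)}$ over the letters in a given row and column form a matrix. It is multiplicative and is unchanged by cancellation. For an invertible array it therefore has no zero row or column.

Finally, four involutions preserve canonical braidings.

- op reverses the order in all columns and negates all exponents.
- cop does the same for rows.
- $\tau$ exchanges rows with columns, which reverses composition.
- $\kappa$ conjugates by the flip.

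They generate a group of order 16, whose elements we call the *symmetries*.

## 2 Canonical braidings of a Hopf algebra

For integers $j,k$ define
$$\begin{aligned}
F_{j,k}(x\otimes y)&=S^j(y)\otimes S^k(x),\\
\mathrm{Ad}_{j,k}(x\otimes y)&=x_1S^j(y)S^{j+k+1}(x_2)\otimes S^k(x_3),&&j,k\text{ even},\\
\mathrm{Core}_{j,k}(x\otimes y)&=x_1S^j(y)\,x_3\otimes S^k(x_2),&&j+k=-1 .
\end{aligned}$$

**Proposition 2.1** *These are canonical braidings.*

**Proof** This is clear for $F_{j,k}$. The operator $\mathrm{Ad}_{0,0}$ is Majid's. The operator $\mathrm{Ad}_{0,k}$ is the left-right reflection of the invertible solution $\rho_R$ of [3, Theorems 3.5 and 3.6], for the automorphism $S^k$.

Put $R=\mathrm{Core}_{-1,0}$ and $\bar S=S^{-1}$. Then $R_1R_2R_1$ sends $x\otimes y\otimes z$ to
$$x_1\bar S(y_3)\,x_7\bar S(x_6)\,\bar S^2(z)\,\bar S(x_4)x_3\,\bar S(y_1)x_9\otimes x_2\bar S(y_2)x_8\otimes x_5 .$$
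Since $h_2\bar S(h_1)=\bar S(h_2)h_1=\epsilon(h)1$, this equals
$$x_1\bar S(y_3)\bar S^2(z)\bar S(y_1)x_5\otimes x_2\bar S(y_2)x_4\otimes x_3 ,$$
which is $R_2R_1R_2(x\otimes y\otimes z)$. The same identities show that $R$ has inverse $x\otimes y\mapsto y_2\otimes y_3S(x)y_1$.

If a solution $R$ commutes with $T\otimes T$, then conjugating (1) by $\mathrm{id}\otimes T\otimes T^2$ shows that $(\mathrm{id}\otimes T)R(\mathrm{id}\otimes T^{-1})$ is a solution. Now $S^2\otimes S^2$ commutes with $\mathrm{Ad}_{0,k}$, and $S\otimes S$ commutes with $\mathrm{Core}_{-1,0}$. Taking powers of $S^2$ and of $S$ for $T$ gives the remaining values of $j,k$. ∎

**Theorem 2.2** *Every canonical braiding is the identity, some $F_{j,k}$, or the image under a symmetry of some $\mathrm{Ad}_{j,k}$ or $\mathrm{Core}_{j,k}$.*

The proof rests on two restrictions that invertibility places on cancellation.

**Lemma 2.3** *If $f$ is reduced and $g$ is invertible, no reduction of $gf$ has a pair $(s,t),(s',t)$. If $g$ is reduced and $f$ is invertible, none has a pair $(s,t),(s,t')$.*

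**Proof** By $\tau$ it suffices to prove the first statement. Take the earliest such pair. By nesting, $s$ and $s'$ are adjacent in their column of $f$, and they obey (2).

Let $I$ be the closed interval from $(s,t)$ to $(s',t)$ in their row. It is a union of pairs, so $gf\sim gf\setminus I$. The letters $s,s'$ have opposite parity, so the row copies replacing them are mirror images. Hence the letters $(s,t')$ and $(s',t')$ left in $gf\setminus I$ are nested in the row. For each $t'$ they are adjacent in their column and obey (2), so they cancel in turn.

What remains is $g(f\setminus J)$, where $J$ is the closed row interval from $s$ to $s'$ in $f$. Composing with $g^{-1}$ gives $f\sim f\setminus J$. This contradicts Lemma 1.1. ∎

**Lemma 2.4** *Let $f$ and $g$ be reduced and invertible. No pair in a reduction of $gf$ has both its closed row interval and its closed column interval inside one grid.*

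**Proof** Suppose the column interval of the pair $(s,t),(s',t')$ lies in grid $i$. It then meets only copies of column $i$ of $f$, and by Lemma 2.3 no pair lies inside one copy. So the pairs joining two neighbouring copies match the $n$th letter before their junction with the $n$th letter after it, for $n=1,\dots,r$.

If $r>0$, the two copies have the same direction. Otherwise a pair would have equal first components, contrary to Lemma 2.3. Thus for $n\le r$ the $n$th and the $n$th last letters of column $i$ lie in the same row and have opposite parity. It follows that $r$ is less than half the length of the column, since otherwise all its signed counts would vanish.

Any copy strictly between those of $t$ and $t'$ must disappear. The first such copy to disappear would be paired only with its two neighbours, which the bound on $r$ forbids. So $t,t'$ are neighbours and have the same parity.

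If the row interval also lies in grid $i$, the transposed argument shows that $s,s'$ have the same parity. This contradicts (2). ∎

In particular, a reduced invertible array with one input and one output is a single letter, because its composite with its reduced inverse admits no cancellation.

**Proof of Theorem 2.2** Let $R$ be a reduced canonical braiding, with rows $x,y$ and columns $u,v$. Let $A,B,C,D$ be its sets of letters in positions $(x,u)$, $(y,u)$, $(x,v)$, $(y,v)$ respectively, and let $a,b,c,d$ be their sizes. The symmetry $\tau$ exchanges $B$ with $C$. The symmetry $\kappa$ exchanges $A$ with $D$ and $B$ with $C$.

The arrays $K=R_2R_1$ and $K'=R_1R_2$ are reduced. Indeed, two of their letters in the same row and column lie in the same grid, so Lemma 2.4 applies.

Fix a complete reduction of $L=R_1R_2R_1$, with result $N$. Call the rows of $L$ $x,y,z$ and its columns $1,2,3$. Lemma 2.3, applied to $L=R_1K=K'R_1$, gives:

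> (P) Two letters of $L$ that pass through the same letter of the first factor, or of the last factor, are never paired.

In particular, all letters in row $z$ or column 3 survive. We call them *fences*, since no pair can straddle them. For the same reason, row $x$ and column 1 of $R_2R_1R_2$ survive unchanged in $N$.

We record a column as a word in the names of its rows. We write $w^t$ for $w$ or its reverse, according as the letter $t$ is even or odd. Column 1 is then
$$u\big(u(x,y),\,u(v(x,y),z)\big)\ \text{ in }L,\qquad u\big(x,\,u(y,z)\big)\ \text{ in }N.\tag{3}$$

The letters of $L$ other than fences are of two types.

- *Type I* letters are $(s,t)$ with $s$ in column $u$ and $t$ in row $x$. They form grid 1 of $R_1K$.
- *Type II* letters are $(s,\alpha,t)$ with $s$ in column $v$, $\alpha\in A$ and $t$ in row $y$. They lie in grid 2 of $R_1K$.

The numbers of letters that we need are as follows.

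| position | type I in $L$ | type II in $L$ | in $N$ |
|---|---|---|---|
| $(x,1)$ | $a^2$ | $abc$ | $a$ |
| $(y,1)$ | $ab$ | $abd$ | $ab$ |

**Step 1: if $bc=0$ then $R=\mathrm{id}$.** By $\tau$ assume $c=0$. Row $x$ of $L$ then consists of type I letters in column 1. A pair among them would have both intervals in grid 1, since every copy of $u(v,z)$ in (3) contains a fence. By Lemma 2.4 there is no such pair.

So $a^2=a$. Row $x$ is not empty, so $A=\{\alpha\}$, and comparing exponents gives $2\ell(\alpha)=\ell(\alpha)=0$. By $\tau\kappa$ we also have $D=\{\delta\}$ with $\ell(\delta)=0$.

Suppose $b>0$. Position $(y,1)$ then contains $b/2$ pairs, and by (P) each has the form $(\beta,\alpha),(\delta,\alpha,\beta')$. No fence may separate such a pair, so $\alpha$ is at an end of column $u$. Up to op, $\alpha$ comes first. Then $\beta'$ must be the first letter of $B$, so there is only one pair. Hence $b=2$ and $u=\alpha\beta'\beta$.

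This is the only pair in row $y$ of $L$, so its members are adjacent there. This forces row $y$ of $R$ to be $\beta'\beta\delta$ or $\delta\beta\beta'$. Thus $\beta,\beta'$ are adjacent in both their row and their column of $R$. They have the same exponents as the pair in $L$, and both of their orders are reversed. So they cancel in $R$, a contradiction. Hence $b=0$ and $R=\mathrm{id}$.

From now on $b,c\ge1$.

**Step 2: $B$ and $C$ are intervals in their rows and columns.** Let $w$ be a run of $A$-letters between two consecutive $B$-letters of $u$. In column 1 of $L$ it gives a segment $w(v(x,y))$ between two fences, inside a single copy. By (P) this segment survives intact. The corresponding segment of $N$ is $w(y)$, which contains no $x$. Since $v$ contains an $x$, the run $w$ is empty. The other three statements follow by $\tau$ and $\kappa$.

Write $u=p\,B\,p'$, where $p$ and $p'$ are runs of $A$-letters.

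**Step 3: no pair has two letters of type I, and no pair in position $(x,1)$ has two letters of type II.** In a row or column of $L$, every copy that contributes type II letters contains a fence, because $b,c\ge1$. So a pair of type I letters would have both intervals in grid 1. By Step 2, a pair of type II letters in position $(x,1)$ would have both intervals in grid 2. Lemma 2.4 excludes both.

**Step 4: $b=c=1$.** Each of the $b$ copies of $u(v,z)$ in column 1 has two flanks, $p(v)$ and $p'(v)$. A nonempty flank contains an $x$. If it lay between two fences, that $x$ could not be paired, by Step 3. Nor could it survive, by (3) and Step 2. So only the two outermost flanks can be nonempty.

Suppose $b\ge2$ and $a\ge1$. Up to op, $p$ is nonempty. Then $b=2$, both copies of $p(v)$ are outermost, and $p'$ is empty. So the part of column 1 after the last fence is a single copy of $p(v)$, and it survives by (P). But $N$ has no $x$ after its last $z$, since $p'$ is empty. This is a contradiction.

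Thus $b\ge2$ implies $a=0$, and by $\tau\kappa$ it also implies $d=0$. Then $R$ is the flip composed with a tensor product of two arrays $B$ and $C$, each with one input and one output. Inserting a unit and a counit in $R^{-1}R$ and in $RR^{-1}$ shows that $B$ is invertible. So $B$ is a single letter, a contradiction. Hence $b=1$, and by $\tau$ also $c=1$.

Write $B=\{\beta\}$ and $C=\{\gamma\}$, and put $j=\ell(\beta)$, $k=\ell(\gamma)$.

**Step 5: $a,d\in\{0,2\}$ and $ad=0$.** Column 1 now has a single fence. By (P) and Step 3, each of its pairs joins a type I letter to a type II letter. On each side of the fence, the pairs are therefore nested across the junction of the two types.

Position $(x,1)$ has $a^2/2$ pairs and only $a$ letters of type II. So $a\in\{0,2\}$, and all these type II letters cancel. By $\kappa$, also $d\in\{0,2\}$.

Suppose $a=d=2$. Position $(y,1)$ then has two pairs. So the surviving type I letters of column 1 are all $x$'s, and the surviving type II letters are all $y$'s. Write $A=\{\alpha_1,\alpha_2\}$ in column order.

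First let $\beta$ be at an end of $u$, say $u=xxy$ up to op. All type I letters precede the fence, so the type II letters do too. Hence $\beta$ is even, and
$$u^{\alpha_1}u^{\alpha_2}\,v^{\alpha_1}v^{\alpha_2}\quad\text{reduces to}\quad xxyy .$$
This forces $\alpha_1$ to be even and $v^{\alpha_2}=xyy$. At the junction we then find $y\,|\,x$ if $\alpha_2$ is even, and $x\,|\,y$ if it is odd. Neither can cancel.

So $u=xyx$. To the left of the fence, $xyx$ followed by a copy of $v$ must reduce to $xy$. That copy is therefore $xyy$.

We have shown that $\beta$ is in the middle of $u$ and that $\gamma$ is at an end of $v$. Applying $\kappa$ shows that $\gamma$ is in the middle of $v$, a contradiction.

**Step 6: the remaining arrays.** By $\kappa$ assume $d=0$. If $a=0$ then $R=F_{j,k}$. Let $a=2$, and write $\hat\alpha=(\gamma,\alpha,\beta)$. Column 1 has exactly two pairs, containing $\hat\alpha_1$ and $\hat\alpha_2$. Up to op there are two cases.

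(i) Let $u=\alpha_1\alpha_2\beta$. As in Step 5, $j$ is even. Column 1 is $u^{\alpha_1}u^{\alpha_2}\hat\alpha_1\hat\alpha_2z$, and it reduces to $xxyyz$. So $e=\alpha_1$ is even and $o=\alpha_2$ is odd. The first letter has exponent $2\ell(e)$ in $L$ and $\ell(e)$ in $N$, so $\ell(e)=0$. The partner of $\hat e$ is $(e,o)$.

(ii) Let $u=\alpha_1\beta\alpha_2$. Column 1 is $u^{\alpha_1}(\hat\alpha_1z\hat\alpha_2)^\beta u^{\alpha_2}$. Its first letter survives and must have exponent $\ell(\alpha_1)$. This letter is $(\alpha_1,\alpha_1)$ if $\alpha_1$ is even, which gives $\ell(\alpha_1)=0$. It is $(\alpha_2,\alpha_1)$ if $\alpha_1$ is odd, which gives $\ell(\alpha_2)=0$. The last letter gives the same conclusions with the indices exchanged.

So either both exponents are zero, or up to op we have $u=e\beta o$ with $\ell(e)=0$ and $o$ odd. In the latter case the second letter $(\beta,e)$ has exponent $j$. If $j$ were odd, the second letter of column 1 in $N$ would have exponent $j+\ell(o)$. Hence $j$ is even, and the partner of $\hat e$ is $(o,e)$.

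Now apply $\tau$ to (i) and (ii), using the same reduction. Suppose that $A$ contains an odd letter. Then $k$ is even. If $\gamma$ is at an end of row $x$, that row is $eo\gamma$ up to cop, and the partner of $\hat e$ is $(o,e)$. If $\gamma$ is in the middle, the partner is $(e,o)$.

The row and the column must give the same partner. So exactly one of $\beta,\gamma$ is in the middle. Up to symmetry, column $u$ is $e\beta o$ and row $x$ is $eo\gamma$. The letter $(o,e)$ then precedes $\hat e$ in both the row and the column, so (2) gives $j+k-\ell(o)=-1$. Thus $R=\mathrm{Ad}_{j,k}$.

Finally, suppose both exponents in $A$ are zero. Then column $u$ is $\alpha_1\beta\alpha_2$, and up to cop row $x$ is $\alpha_1\gamma\alpha_2$. The letter $(\alpha_2,\alpha_1)$ has exponent $0$ and its partner has exponent $j+k$. It precedes its partner in the column and follows it in the row. So (2) gives $j+k=-1$, and $R=\mathrm{Core}_{j,k}$. ∎

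## 3 Canonical braidings of a braided-Hopf algebra

In a braided category we have $Sm=m\Psi(S\otimes S)$ and $\Delta S=(S\otimes S)\Psi\Delta$. Together with the bialgebra axiom and the naturality of $\Psi$, these bring any formula into a standard order: coproducts, then powers of $S$, then a braid, then products. Replacing the braid by its permutation gives the *underlying array*, which is the value of the formula in symmetric categories.

**Theorem 3.1** *Let $\hat R$ be a formula that is invertible and obeys (1) for every Hopf algebra in every braided monoidal category. Then its underlying array reduces to the identity, to some $F_{j,k}$, or to one of the sixteen images of $\mathrm{Ad}_{0,0}$ under the symmetries. All of these occur.*

**Proof** The symmetries lift to braided formulas. For op, use the Hopf algebra $(H,m\Psi^{-1},\Delta,S^{-1})$ in the category with inverse braiding, and similarly for cop. The up-down and left-right reflections used in [2] give $\tau$ and $\kappa\circ\mathrm{op}\circ\mathrm{cop}$.

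The listed arrays are therefore realised by $\mathrm{id}$, by $(S^j\otimes S^k)\Psi$, and by the images of Majid's operator, which is invertible by [3]. By Theorem 2.2 it remains to exclude $\mathrm{Core}_{j,k}$, and $\mathrm{Ad}_{j,k}$ with $(j,k)\neq(0,0)$.

We test $\hat R$ on the braided line $\mathbb Q(q)[\xi]$ of [2, Section 4.7]. Here $\xi$ is primitive and
$$\Psi(\xi^m\otimes\xi^n)=q^{mn}\xi^n\otimes\xi^m,\qquad S\xi=-\xi,\qquad S\xi^2=q\xi^2 .$$
Let $r^{mn}_{st}\in\mathbb Z[q^{\pm1}]$ be the coefficient of $\xi^m\otimes\xi^n$ in $\hat R(\xi^s\otimes\xi^t)$. The operator preserves total degree. In degree one it is the matrix of signed counts. At $q=\pm1$ the category is symmetric, so there $\hat R$ is determined by its reduced array.

We claim that $\hat R(\xi^2\otimes1)$ and $\hat R(1\otimes\xi^2)$ are determined modulo $(1+q)^2$ by the reduced array. An iterated coproduct of $\xi^2$ has two kinds of terms.

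- Terms with $\xi^2$ on one strand do not see the braid.
- Terms with $\xi$ on two strands have coefficient $1+q$. The braid multiplies them by $q^w$, and the parity of $w$ depends only on the permutation.

So modulo $(1+q)^2$ we may choose the braid freely. For a cancelling pair we choose it so that the pair arises from $S^nm(S\otimes\mathrm{id})\Delta$ or $S^nm(\mathrm{id}\otimes S)\Delta$, each of which equals $\eta\epsilon$. This proves the claim.

For both $\mathrm{Ad}_{j,k}$ and $\mathrm{Core}_{j,k}$ we obtain
$$r^{20}_{02}\equiv q^j,\qquad r^{02}_{20}\equiv q^k,\qquad r^{02}_{02}\equiv0\pmod{(1+q)^2},\tag{4}$$
and also $\hat R(1\otimes\xi)=\pm\,\xi\otimes1$. Put $\rho=r^{20}_{11}$. For $\mathrm{Ad}_{j,k}$ its value at $q=-1$ is $2$. For $\mathrm{Core}_{j,k}$ its value at $q=1$ is $\pm2$. In either case $\rho\ne0$.

Apply (1) to $1\otimes\xi\otimes\xi$ and take the coefficient of $\xi^2\otimes1\otimes1$. This gives
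$$\rho=\rho\,r^{20}_{02}.$$
By (4), $q^j\equiv1$ modulo $(1+q)^2$. Differentiating at $q=-1$ gives $j=0$.

The symmetry $\tau$ sends $\mathrm{Core}_{j,k}$ to $\mathrm{Core}_{k,j}$. So for the core we also get $k=0$, which contradicts $j+k=-1$.

For $\mathrm{Ad}_{j,k}$, the operator is the flip in degree one. Apply (1) to $\xi\otimes\xi\otimes1$ and take the coefficient of $1\otimes\xi^2\otimes1$. This gives
$$\rho\,r^{02}_{20}+r^{02}_{11}\,r^{20}_{20}\,r^{02}_{02}=\rho .$$
Since $\rho(-1)\ne0$, (4) gives $q^k\equiv1$ modulo $(1+q)^2$ in $\mathbb Q[q^{\pm1}]$. Hence $k=0$. ∎

Theorem 3.1 determines $\hat R$ on all ordinary and super Hopf algebras. It does not classify the different braided formulas with a given underlying array, and we leave that question open. The operators of [3] are consistent with the theorem, since their automorphism is additional data.

## 4 Examples

### 4.1 Groups

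On a group algebra a canonical braiding becomes a pair of words. The operators $F_{j,k}$ give $(y^{\pm1},x^{\pm1})$. The adjoint family gives $(xyx^{-1},x)$, $(x^{-1}yx,x)$ and the flip. The core family gives $(xy^{-1}x,x)$ and $(xyx,x^{-1})$. To these we add their images under $\kappa$.

Wada's list also contains the solutions
$$(x^myx^{-m},\,x)\quad(|m|\ge2),\qquad\qquad(x^{-1}y^{-1}x,\ y^2x).$$

**Corollary 4.1** *Neither of these is the restriction of a canonical braiding to group algebras.*

**Proof** By Theorem 2.2 a reduced canonical braiding has at most four letters. These pairs of reduced words have at least six. ∎

The two non-trivial families are inequivalent already on $\mathbb C[\mathbb Z/n]$ for $n\ge3$. There every adjoint operator is the flip. The operator $\mathrm{Core}_{-1,0}$ is $(x,y)\mapsto(2x-y,x)$, which has order $n$.

### 4.2 Quantum groups

The core operator applies without change to Taft algebras and to $U_q(\mathfrak g)$, where $S^2\neq\mathrm{id}$ in general. If $g$ is grouplike and $\Delta E=E\otimes1+g\otimes E$, then with $\bar y=S^{-1}(y)$ we have
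$$\mathrm{Core}_{-1,0}(g\otimes y)=g\bar yg\otimes g,$$
$$\mathrm{Core}_{-1,0}(E\otimes y)=E\bar y\otimes1+g\bar y\otimes E+g\bar yE\otimes g .$$

The choice of $S^{-1}$ matters. By Theorem 2.2 the formula $x_1S(y)x_3\otimes x_2$, which is the same on groups, is not a canonical braiding. The formula $x_3S(y)x_1\otimes x_2$ is one.

### 4.3 Finite-dimensional Hopf algebras

An R-matrix on $V$ is *bi-invertible* if it is invertible both in $\mathrm{End}(V)\otimes\mathrm{End}(V)$ and in $\mathrm{End}(V)^{\rm op}\otimes\mathrm{End}(V)$. We write $P$ for the flip.

**Proposition 4.2** *For every finite-dimensional Hopf algebra $H$ over a field, the R-matrix $P\circ\mathrm{Core}_{-1,0}$ is bi-invertible.*

**Proof** It equals $W_1W_2(\mathrm{id}\otimes S^{-1})$, where
$$W_1(x\otimes y)=x_2\otimes x_1y,\qquad W_2(x\otimes y)=x_1\otimes yx_2 .$$
By coassociativity, the first legs of $W_1$ commute with those of $W_2$. So the factorisation holds in both algebras.

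Each $W_i$ is the image of the canonical element of $H^*\otimes H$ under a homomorphism or anti-homomorphism on each leg. The canonical element is invertible in $H^*\otimes H$ and in $H^{*\rm op}\otimes H$, with inverses supplied by $S$ and $S^{-1}$. It is therefore invertible in the opposite algebras as well. So every factor is invertible in both algebras. ∎

Bi-invertibility is the hypothesis of [2, Section 4.3]. Every finite-dimensional Hopf algebra thus gives, through its core operator, a matrix braided-Lie algebra.
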